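\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\gwinv}[3]{\Phi_{#1}(#2 \; | \; #3)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
{\theorembodyfont{\rmfamily}
 \newtheorem{definition}[prop]{Definition}}
\newenvironment{proof}{\textsc{Proof.~}}{~$\Box$\par\vspace{4mm}}
\newenvironment{example}{\textsc{Example.~}}{\par\vspace{4mm}}
\newenvironment{remark}{\textsc{Remark.~}}{\par\vspace{4mm}}

\begin{document}

\begin{center}
{\LARGE Rational curves with several multiple points\\[2mm]
and Gromov-Witten invariants of birational models}\\[7mm]
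Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Gathmann, the Gromov-Witten invariants of $\PP^n$ blown up at
one point count rational curves with a multiple point. For several points this
fails when $n\ge4$. We show that it can often be restored by blowing up some
curves as well. With point conditions this works for up to eight multiple
points in $\PP^4$, nine in $\PP^5$, and two in $\PP^7$. With arbitrary
incidence conditions it works for two multiple points in $\PP^3$, $\PP^4$ and
$\PP^5$. Both lists are optimal, for $n\ge4$ and $n\ge3$ respectively: in all
other cases unwanted stable maps occur on every smooth projective birational
model of $\PP^n$.
\end{abstract}

\section{Introduction}

Gromov-Witten invariants of blow-ups are the natural candidates for numbers of
curves with assigned multiple points. To fix the problem, let $X$ be the
blow-up of $\PP^n$ at general points $P_1,\dots,P_s$, with hyperplane class $H$
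and exceptional divisors $E_i$. Let $\beta=(d;a_1,\dots,a_s)$ be the curve
class with $H\cdot\beta=d>0$ and $E_i\cdot\beta=a_i\ge0$. Let $V_1,\dots,V_N$,
with $N\ge1$, be general translates of subvarieties of $\PP^n$ of codimension
at least two, such that
\begin{equation}\label{dim}
 \sum_j(\codim V_j-1)=(n+1)\,d-(n-1)\sum_i a_i+n-3 .
\end{equation}
We call these data a \emph{counting problem}. Its \emph{solutions} are the
irreducible rational curves $C\subset\PP^n$ of degree $d$ which have
multiplicity $a_i$ at $P_i$ and meet all $V_j$. A solution is counted with
weight $\prod_j\sharp(C\cap V_j)$, which is $1$ if the $V_j$ are points.

For $s=1$, A. Gathmann \cite{G1} proved that the stable maps to $X$ through the
$V_j$ are exactly the solutions, so that their number is a Gromov-Witten
invariant of $X$. L. G\"ottsche and R. Pandharipande \cite{GP} obtained the
same for $n=2$, any $s$, and almost all classes. In \cite{G2} Gathmann treated
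point conditions for $n=3$ and $s\le4$. He also found that for $n\ge4$ and
$s\ge2$ the invariants of $X$ are almost never enumerative. Indeed, the line
through two of the $P_i$ then has negative anticanonical degree, and its
multiple covers can be attached to other curves.

The counting problem, however, does not force us to work on $X$. We ask in this
paper whether \emph{some} smooth projective variety birational to $X$ does the
job. Call a curve in $X$ \emph{special} if it is the strict transform of a line
through two, or of a rational normal curve through $n+3$, of the $P_i$. In the
cases below the special curves are disjoint, and we let $\hat X$ be the blow-up
of $X$ along them. Our main result is the following (proposition \ref{main}):

\medskip
{\itshape
Assume that
\begin{itemize}
\item[(a)] $s=2$ and $n\in\{3,4,5\}$; or
\item[(b)] all $V_j$ are points, and either $n=4$, $s\le8$, or $n=5$, $s\le9$,
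 or $n=7$, $s=2$.
\end{itemize}
Then every stable map to $\hat X$ of class $\beta$ through the $V_j$ is the
normalization of a solution, and the weighted number of solutions is the
Gromov-Witten invariant $\gwinv{\hat X}{[V_1],\dots,[V_N]}{\beta}$.}
\medskip

There is no restriction on the degree or on the multiplicities. The list may
look accidental, but it cannot be enlarged (propositions \ref{three},
\ref{high} and \ref{many}):

\medskip
{\itshape
Let $P_1,\dots,P_s$ be very general, $s\ge2$, and let $Y$ be any smooth
projective variety birational to $X$. If $n\ge3$ and $(n,s)$ is not listed in
(a), then there is a counting problem for which the stable maps to $Y$ through
the $V_j$ do not form a finite set of solutions. If $n\ge4$ and $(n,s)$ is not
listed in (b), there is such a problem in which all $V_j$ are points.}
\medskip

Thus we determine exactly how far the theorem of \cite{G1} extends after a
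change of model, for arbitrary conditions when $n\ge3$ and for point conditions
when $n\ge4$. The converse is a statement about stable maps; it does not
exclude a numerical coincidence between an invariant and a number of curves.

In dimensions four and five our main tool is the secant variety of an elliptic
normal curve through the $P_i$. It takes over the role of the plane cubic in
\cite{GP}, an idea credited there to Koll\'ar and to Caporaso and Harris, and
of the pencil of quadrics in \cite{K2} and \cite{BG}. Free curves are used in a
similar way for invariants with point conditions on Fano threefolds in
\cite{LT}. The special curves are familiar from birational geometry. Flipping
them gives the Fano model of $X$ for $(n,s)=(4,8)$ \cite{CCF}. Dumitrescu and
Miranda \cite{DM} noticed that for $(n,s)=(5,9)$ they still exhaust the Cremona
orbit of a line through two points, although $X$ is not a Mori dream space. The
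converse for $n=4,5$ starts from an example of Lesieutre and Ottem \cite{LO}.

Section \ref{models} makes the notion of an enumerative model precise. Section
\ref{two} deals with two multiple points. In section \ref{secant} we derive
degree bounds from the secant variety, and in section \ref{geometric} we use
them to finish the proof of the main result. The converse occupies sections
\ref{survive} and \ref{cremona}.

\textbf{Notations and Conventions.} The ground field is $\CC$, and $n\ge3$. All
stable maps have genus zero, and Gromov-Witten invariants are those of
\cite{B}. Classes and their pullbacks to blow-ups are denoted by the same
letter. We write $F=\sum_\ell F_\ell$ for the exceptional divisor of
$\hat X\to X$, where $\ell$ runs through the special curves. By Kleiman's
theorem we mean the results of \cite{Kl} on the dimension and transversality of
general translates in a homogeneous space.

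\section{Enumerative models}\label{models}

A non-constant map $f:\PP^1\to Y$ to a smooth projective variety is \emph{free}
if $f^*T_Y$ is globally generated. We will use two standard facts
(\cite{K1}, II.3).
\begin{itemize}
\item[(F1)] The non-free curves of a given class lie in a proper closed subset
 of $Y$.
\item[(F2)] The free maps of class $\gamma$ form a smooth stack of dimension
 $-K_Y\cdot\gamma+\dim Y-3$, and the evaluation map on its universal curve is
 smooth. In particular, free curves have non-negative degree on effective
 divisors, and a general one misses a given subset of codimension two.
\end{itemize}

\begin{definition}
A \emph{model} is a smooth projective variety $Y$ with a birational map
$\varphi:X\rat Y$. We define the curve class $\beta_Y$ by
$D\cdot\beta_Y=\varphi^*D\cdot\beta$ for $D\in\Pic Y$. The model is
\emph{enumerative} for a counting problem if there are only finitely many
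stable maps $(C,x_1,\dots,x_N,f)$ of class $\beta_Y$ with $f(x_j)$ in the
strict transform of $V_j$, and each of them is the normalization of the strict
transform of a solution.
\end{definition}

For $s\le1$ the model $X$ is enumerative for all problems \cite{G1}. The next
example, to which we return in section \ref{cremona}, shows what goes wrong for
two points.

\medskip
\begin{example}
Let $n\in\{4,5\}$ and $u=7-n$. The class $\beta=(7;u,u)$ and $n+2$ point
conditions satisfy \eqref{dim}. Take the rational normal curve through these
$n+2$ points and a general point of the line $P_1P_2$, and attach a $u$-fold
cover of that line. This gives a one-parameter family of stable maps to $X$ of
class $\beta$ through the given points.
\end{example}

The positive results will all be reduced to the following criterion.

\begin{lemma}\label{count}
Suppose that every stable map to $\hat X$ of class $\beta$ through the $V_j$ is
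a free map from $\PP^1$, birational onto its image and disjoint from $F$. Then
$\hat X$ is enumerative, and $\gwinv{\hat X}{[V_1],\dots,[V_N]}{\beta}$ is the
weighted number of solutions.
\end{lemma}

\begin{proof}
The free birational maps form a smooth open subset of the moduli space, without
automorphisms, on which the virtual class is the fundamental class. By
Kleiman's theorem for the evaluation map to $(\PP^n)^N$, the maps through the
$V_j$ are finite in number and each contributes $1$. By the same theorem their
images meet the $V_j$ only in smooth points, and in different points for
different $j$. So each image $C$ is a solution and occurs
$\prod_j\sharp(C\cap V_j)$ times.

Conversely, a solution is not a special curve, since it meets $V_1$. If its
strict transform met $F$, we could attach curves in the fibres of $F\to X$ and
obtain a reducible stable map of class $\beta$ through the $V_j$. So it is
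disjoint from $F$, has class $\beta$, and has been counted.
\end{proof}

\section{Two multiple points}\label{two}

Let $s=2$. Projection from the line $P_1P_2$ makes $\hat X$ a bundle over
$\PP^{n-2}$ whose fibres are planes blown up in two points. Contracting the
line through these two points in each fibre gives the
$\PP^1\times\PP^1$-bundle
\[ X^+=\PP(\OO\oplus\OO(1))\times_{\PP^{n-2}}\PP(\OO\oplus\OO(1)). \]
The images $D_1,D_2$ of $E_1,E_2$ meet in a section $\Pi\cong\PP^{n-2}$, and
$\hat X$ is the blow-up of $X^+$ along $\Pi$. If $\xi$ is the hyperplane class
of the base, then
\[ -K_{X^+}=(n+1)\,\xi+2D_1+2D_2,\qquad N_{D_i/X^+}=\OO(-\xi). \]
The group $\mathcal G\subset\PGL_{n+1}$ fixing $P_1$ and $P_2$ acts on $X^+$
with four orbits, whose closures are $X^+$, $D_1$, $D_2$ and $\Pi$. A rational
curve is free in the smallest orbit closure $Z$ containing it, since $T_Z$ is
generated by global sections on the dense orbit.

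A \emph{tree} $T$ will be a rooted tree whose vertices are non-constant maps
$\PP^1\to X^+$, with adjacent vertices having intersecting images. In addition,
some of the $V_j$ are each assigned to one vertex that meets them. Fix the
discrete data: the graph, the assignment, the classes and orbit closures of the
vertices, and the orbits of chosen intersection points. For an orbit $O$, let
$\Sigma(T,O)\subset O$ be the set of points lying on the root of some tree with
these data. Put
\[ \kappa(T)=2+K_{X^+}\cdot[T]+\sum_{V_j\text{ assigned}}(\codim V_j-1). \]
This is the codimension one would expect $\Sigma(T,O)$ to have if $T$ were a
single free curve.

\begin{lemma}\label{tree}
Let $n\le5$, or let $n=7$ and all $V_j$ be points. If $\kappa(T)\ge2$, then
$\Sigma(T,O)$ has codimension at least $\kappa(T)$ in $O$, except possibly when
$\kappa(T)=2$ and $O=\Pi$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $C$ be the root, $Z$ its orbit
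closure, $\delta=-K_{X^+}\cdot C$ and $e=\xi\cdot C$. Then
$-K_Z\cdot C=\delta+\iota$ with $\iota=e\cdot\codim Z$. Let $T_i$ be the
subtrees adjacent to the root, $\kappa_i=\kappa(T_i)$, and let $\sigma$ be the
sum of $\codim V_j-1$ over the $V_j$ assigned to the root. Thus
\begin{equation}\label{kappa}
 \kappa(T)=2-\delta+\sigma+\sum_i(\kappa_i-2).
\end{equation}
Let $I=\{i:\kappa_i\ge3\}$ and $m=\sharp I$.

By (F2) on $Z$, the possible roots with a marked point in $O$ form a family of
dimension at most $\delta+\iota-2+\dim O$. For $i\in I$ the root has to meet
$\Sigma(T_i,O_i)$ for some orbit $O_i\subset Z$. These sets depend
equivariantly on disjoint collections of the $V_j$. So they, and the $V_j$
assigned to the root, may be regarded as independent general
$\mathcal G$-translates. By induction and Kleiman's theorem they impose at
least $\sigma+\sum_{i\in I}(\kappa_i-1)$ conditions. Hence
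\[ \codim_O\Sigma(T,O)\ \ge\ 2-\delta-\iota+\sigma+\sum_{i\in I}(\kappa_i-1)
   \ \ge\ \kappa(T)+m-\iota . \]

It remains to show $m\ge\iota$. This is clear if $Z=X^+$. Otherwise $\sigma=0$,
because the $V_j$ lie in the open orbit, and \eqref{kappa} gives
$\sum_{i\in I}(\kappa_i-2)\ge\delta$. We may assume $\kappa_i\le\dim Z$ for
$i\in I$, as otherwise $\Sigma(T_i,O_i)$ is empty.

If $Z=D_1$ or $D_2$, then $(n-3)m\ge\delta\ge(n-1)e$, so $m\ge e=\iota$. If
$Z=\Pi$, then $\delta=(n-3)e$ and $\iota=2e$, and there are three cases.
\begin{itemize}
\item For $n\le4$ the set $I$ is empty, so $\kappa(T)\le2$. This is the
 exception in the lemma.
\item For $n=5$ we have $\kappa_i=3$ for $i\in I$, so $m\ge\delta=2e$.
\item For $n=7$ and point conditions all $\kappa_i$ are even. So $\kappa_i=4$
 for $i\in I$, and $2m\ge\delta=4e$.
\end{itemize}
This proves the lemma.
\end{proof}

\begin{prop}\label{twopoints}
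Let $s=2$. If $n\le5$, or if $n=7$ and all $V_j$ are points, then the
hypothesis of lemma \ref{count} holds.
\end{prop}

\begin{proof}
Compose a stable map through the $V_j$ with $\hat X\to X^+$. Arrange its
non-constant components in a tree $T$, assign all the $V_j$, and take as root
the vertex carrying $V_1$. There are finitely many possibilities for the
discrete data. The root is free in $X^+$, and $\kappa(T)=n-1$ by \eqref{dim}.
With the notation above, the root therefore moves in a family of dimension
\[ \delta+n-3=\sigma+\sum_i(\kappa_i-2). \]
Imposing its own $V_j$ and the subtrees in $I$ leaves dimension at most
$\sum_{i\notin I}(\kappa_i-2)-m$. This is negative unless all $\kappa_i$ equal
$2$. In that case the root is determined, up to finitely many choices, by its
own $V_j$. It is then general in its family, so it misses $\Pi$. By lemma
\ref{tree} it also misses the sets $\Sigma(T_i,O)$ for $O\neq\Pi$, which have
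codimension at least two and depend only on other $V_j$.

So the root is the only vertex. Since it misses $\Pi$ and the image is
connected, the original map has no component in $F$. The root is not a multiple
cover, because the underlying curve would be free of smaller anticanonical
degree and could not meet all $V_j$. Finally, a contracted component would
force two marked points to have the same image, which is one condition too
many.
\end{proof}

\section{The secant variety of an elliptic normal curve}\label{secant}

In this section $n\in\{4,5\}$, $s=n+4$, and the $P_i$ are very general. We have
$-K_X=(n-3)L$, where
\[ L=5H-3\sum E_i\quad(n=4),\qquad L=3H-2\sum E_i\quad(n=5). \]
Every special curve $\ell$ has $L\cdot\ell=-1$ and normal bundle
$\OO(-1)^{n-1}$. Our aim is to bound degrees with respect to $\hat L=L-F$ from
below.

The Gale transform of the $P_i$ is a set of at most nine general points in the
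plane, so it lies on a smooth cubic. By Goppa duality \cite{EP}, the $P_i$ lie
on an elliptic normal curve $\Gamma\subset\PP^n$ of degree $n+1$. We may
therefore take them to be very general points of $\Gamma$. In particular
$H,P_1,\dots,P_s$ are linearly independent in $\Pic\Gamma$.

For $D\in\Pic^2\Gamma$, the lines spanned by the divisors in $|D|$ sweep out a
rational normal scroll of degree $n-1$. It is smooth because
$h^1(\Gamma,H-2D)=0$. If $R$ is the class of a ruling, then $\Gamma$ has class
$2H-(n-3)R$ on it and is anticanonical. Let $S_D\subset X$ be the strict
transform of the scroll. We keep the letter $\Gamma$ for the strict transform
of the curve.

For $n=4$ the secant variety of $\Gamma$ is a quintic hypersurface with
multiplicity three along $\Gamma$. For $n=5$ it is cut out by two cubics. (See
\cite{GrP}, prop.\ 5.1 and \cite{Fi}, thm.\ 9.1.) Let $B\subset X$ be the
strict transform of the quintic, respectively the base locus of the strict
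transform of the pencil of cubics.

\begin{lemma}\label{base}
The strict transforms of these hypersurfaces belong to $|L|$. Moreover
$B=\bigcup_DS_D$, two different $S_D$ meet exactly in $\Gamma$, and every
rational curve in $B$ lies in some $S_D$.
\end{lemma}

\begin{proof}
Any subscheme of length four of $\Gamma$ spans a $\PP^3$. So a point of the
secant variety outside $\Gamma$ lies on a unique secant or tangent line, and
hence on a unique scroll. Along a rational curve this scroll is constant, since
$\Pic^2\Gamma$ is elliptic.

It remains to look inside $E_i$. The tangent plane at $P_i$ to the scroll of
$D\sim P_i+Q$ is spanned by $2P_i+Q$. So the curves $S_D\cap E_i$ are the
rulings of a cone with vertex $\Gamma\cap E_i$ over an elliptic normal curve of
degree $n-1$. For $n=4$ this cubic cone is all of $B\cap E_i$ for degree
reasons. For $n=5$ each cubic in the pencil is singular at $P_i$, since the
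secants through $P_i$ span $\PP^5$. None has a triple point there: it would be
a cone, whereas the secant variety projects from $P_i$ onto a quintic
hypersurface. So the pencil lies in $|L|$ and cuts out on $E_i$ a pencil of
quadrics, whose base locus is the quartic cone. In both cases the only rational
curves on the cone are its rulings.
\end{proof}

On $S_D$ we have $\Gamma=2H-(n-3)R-\sum E_i$, and so
\[ L|_{S_D}=(6-n)\,\Gamma+G,\qquad G=H+2R-\sum E_i,\qquad
   G^2=-1,\quad \Gamma\cdot G=1 . \]

\begin{lemma}\label{scroll}
The special curves are pairwise disjoint. Each $S_D$ contains at most one of
them and misses the others, so it is isomorphic to its strict transform in
$\hat X$. On the latter,
\[ \hat L|_{S_D}=(6-n)\,\Gamma+G_D , \]
where $G_D$ is an irreducible curve with $G_D^2=-1$ and $\Gamma\cdot G_D=1$.
If $S_D$ contains no special curve, then $G_D$ has class $G$.
\end{lemma}

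\begin{proof}
On the scroll $h^0(H+2R)=n+5$, so some divisor in $|H+2R|$ contains all $P_i$.
It consists of a section $C\in|H+bR|$, of degree $n-1+b$, and $2-b$ rulings. A
ruling contains $P_i$ and $P_j$ only if $D\sim P_i+P_j$, so at most one ruling
contains two of the points. Hence $C$ contains at least $n+1+b$ of them. By
linear general position this forces $b\ge1$. There are three possibilities.
\begin{itemize}
\item $b=2$. Then $G$ is the class of the strict transform of $C$.
\item $b=1$, and $C$ is a rational normal curve through exactly $n+2$ of the
 points. The ruling is the special line $\ell$ through the other two, and
 $G-\ell$ is the class of the strict transform of $C$.
\item $b=1$, and $C$ gives a special curve $\ell$ through all points except one,
 say $P_i$. Then $D\sim\sum_{j\ne i}P_j-H$, so no ruling contains two of the
 points, and $G-\ell=R-E_i$ is the class of an irreducible curve.
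\end{itemize}
We take this irreducible curve as $G_D$. In the last two cases
$\Gamma\cdot\ell=0$.

A special curve has negative degree on $L$. So it lies in $B$, hence in a
unique $S_D$, where it has negative degree on $G$. It is therefore the curve
$\ell$ found above. As it misses $\Gamma$, it misses all other $S_D$ and all
other special curves. Finally $F$ restricts to $\ell$ on the strict transform
of $S_D$.
\end{proof}

\begin{lemma}\label{nef}
Every rational curve $C\subset\hat X$ has $\hat L\cdot C\ge0$. If $C$ lies
neither in $F$ nor in any $S_D$, then
$\hat L\cdot C\ge\sharp\,(C\cap\bigcup_DS_D)$.
\end{lemma}

\begin{proof}
On $F_\ell\cong\PP^1\times\PP^{n-2}$ the class $\hat L$ restricts to
$\OO(0,1)$. On $S_D$ we have $\hat L\cdot G_D=5-n$, and
$\hat L\cdot C\ge\Gamma\cdot C\ge0$ for all other rational curves. In the
remaining case, by lemma \ref{base} there is $M\in|L|$ containing $B$ but not
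the image of $C$. Its pullback minus $F$ is a member of $|\hat L|$ which
contains every $S_D$ and does not contain $C$.
\end{proof}

The next bound is what controls the non-free curves.

\begin{prop}\label{divisor}
Let $Z\subset\hat X$ be a prime divisor which is not a component of $F$. If
through $m\ge1$ general points of $Z$ there passes a rational curve of class
$\gamma$, then $\hat L\cdot\gamma\ge m$.
\end{prop}

\begin{proof}
Let $D$ be very general. Then $S_D$ misses $F$, and the restriction
$\Pic S_D\to\Pic\Gamma$ is injective, so every curve in $S_D$ meets $\Gamma$.
We claim that $Z\cap S_D$ contains a point outside $\Gamma$, which for $n=5$
also lies outside $G_D$.

Suppose not, and let $Z'$ be the image of $Z$ in $X$. Then
$Z'|_{S_D}=uG_D+v\Gamma$ with $u,v\ge0$, and $u=0$ if $n=4$. The classes
$H,R,E_i$ form a basis of $\Pic S_D$, and the coefficient of $R$ gives
$2u=(n-3)v$. Since $Z'$ is not linearly trivial, we get $n=5$, $u=v>0$ and
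$Z'\sim uL$. The multiplicity $k$ of $Z'$ along $\Gamma$ is at most $u$. Let
$\mathcal N$ be the normal bundle of $\Gamma$ in $\PP^5$, so that its normal
bundle in $X$ is $\mathcal N(-\sum P_i)$. The leading term of an equation of
$Z'$ along $\Gamma$ is a non-zero homomorphism
\[ \OO_\Gamma\Big((2u-k)\sum P_i-3uH\Big)\longrightarrow
   \Sym^k\mathcal N^\vee . \]
The normal bundle of an elliptic normal curve is semistable \cite{EL}, here of
slope $9$. So both sides are semistable of slope $-9k$, and the left side is
one of the finitely many Jordan-H\"older factors of the right side. Since
$2u-k\ne0$, this is impossible for very general $P_i\in\Gamma$. The claim
follows.

Now choose $m$ different very general classes $D_j$, and points
$z_j\in Z\cap S_{D_j}$ as in the claim. A rational curve $C$ through $r\ge1$ of
the $z_j$ has $\hat L\cdot C\ge r$. If $C$ lies in no $S_D$, this is lemma
\ref{nef}. Otherwise $C\subset S_{D_j}$ and $r=1$. Then either $n=4$ and
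$C=G_{D_j}$ has degree one, or $\hat L\cdot C\ge\Gamma\cdot C\ge1$.

Since the space of stable maps is proper, \emph{any} $m$ points of $Z$ lie on
the image of a stable map of class $\gamma$. Apply this to $z_1,\dots,z_m$ and
add up the degrees of the components, using lemma \ref{nef}.
\end{proof}

\section{The enumerative meaning of the invariants of $\hat X$}
\label{geometric}

\begin{prop}\label{points}
Let $n\in\{4,5\}$ and $s\le n+4$. Let the $P_i$ be very general and the $V_j$
general points. Then the hypothesis of lemma \ref{count} holds.
\end{prop}

\begin{proof}
First let $s=n+4$. Put $\nu=n-3$ and $\tau=(n-1)/\nu$. It is essential that
$\tau$ is an integer. We have $-K_{\hat X}=\nu\hat L-F$, and \eqref{dim} reads
$\hat L\cdot\beta-\tau N=-1$.

Consider the irreducible components $C$ of the image of a stable map through
the $V_j$. Only finitely many classes can occur for them. Assign each $V_j$ to
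one component containing it, let $N_C$ be the number of points assigned to $C$,
and set
\[ w(C)=\hat L\cdot C-\tau N_C . \]
By lemma \ref{nef},
\begin{equation}\label{sum}
 \sum_Cw(C)\le-1 ,
\end{equation}
and $w(C)\ge0$ if $N_C=0$. If $N_C>0$, then $C$ is free by (F1). The free curves
of the class of $C$ through its $N_C$ points form a family of dimension
\[ \nu\,(w(C)+1)-F\cdot C\ \le\ \nu\,(w(C)+1). \]
Thus $w(C)\ge-1$ for all $C$. Call $C$ \emph{rigid} if $w(C)=-1$. A rigid
component is disjoint from $F$, and its own points determine it up to finitely
many choices. So the rigid components are independent general members of
components of the space of free curves.

We claim that a component $C$ which meets $m\ge1$ other components that are
rigid has $w(C)\ge m$.
\begin{itemize}
\item Let $C$ be free. By the smoothness of the evaluation map in (F2), meeting
 each of the rigid components imposes $n-2=\nu+1$ conditions. Hence
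 $\nu\,(w(C)+1)\ge(\nu+1)\,m$, and $w(C)\ge m$.
\item Let $C$ be non-free. Then $N_C=0$, and $C$ lies in an irreducible
 component $Z$ of the closed set in (F1), which does not depend on the $V_j$.
 Since a rigid component meets $Z$, this is a divisor and is not contained in
 $F$. Choose one intersection point of $C$ with each of the $m$ rigid
 components. The resulting point of $Z^m$ is general: by (F2), lying in a given
 proper closed subset of $Z^m$ would be at least $m+1$ conditions on $m$ curves
 with one marked point each. So proposition \ref{divisor} gives
 $w(C)=\hat L\cdot C\ge m$.
\end{itemize}
In particular rigid components are pairwise disjoint. If the image were
reducible, each of them would meet a non-rigid one, and the claim would give
$\sum w(C)\ge0$, contrary to \eqref{sum}. So the image is a single rigid curve
$C$. Since $\hat L\cdot C=\hat L\cdot\beta>0$, it is covered only once. There
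are no contracted components, because the $V_j$ are distinct.

Now let $s<n+4$. It is enough to treat very general $V_j$, since the assertion
is a constructible condition on them. Given a stable map through the $V_j$,
choose very general points $P_{s+1},\dots,P_{n+4}$. Each new special curve
passes through a new point, so it comes from a general free curve on $X$. Hence
neither the new points nor the new special curves meet the image of the given
map. The map therefore lifts to the variety $\hat X$ for $n+4$ points, with
class $(d;a_1,\dots,a_s,0,\dots,0)$, and the first case applies.
\end{proof}

We can now collect the positive results.

\begin{prop}\label{main}
In cases (a) and (b) of the introduction, for any counting problem and general
$P_i$, the model $\hat X$ is enumerative, and the weighted number of solutions
equals
\[ \gwinv{\hat X}{[V_1],\dots,[V_N]}{\beta}. \]
\end{prop}

\begin{proof}
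For a fixed problem, the hypothesis of lemma \ref{count} is a constructible
condition on the $P_i$. By propositions \ref{twopoints} and \ref{points} it
holds for very general $P_i$, and hence for general ones.
\end{proof}

\begin{remark}
The genus zero invariants of $X$ can be computed by the algorithm of \cite{G2}.
By \cite{Fa}, thm.\ 6.1, the Gromov-Witten theory of $\hat X$ is determined by
those of $X$ and $\PP^1$ together with the classes and normal bundles of the
special curves. For $s=2$ the proof shows that the toric variety $X^+$ can be
used in place of $\hat X$.
\end{remark}

\section{Reducible maps that survive on every model}\label{survive}

We turn to the converse. Since some $a_i$ may be zero, it is enough to treat
the smallest excluded value of $s$ for each $n$. The following lemma carries a
stable map from one model to another.

\begin{lemma}\label{lift}
Let $\varphi:W\rat Y$ be a birational map of smooth projective varieties with
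indeterminacy locus $J$. Let $f:C\to W$ be a map from a nodal curve of genus
zero such that $f^{-1}(J)$ is a finite set of smooth points. Then, after
attaching trees of rational curves at these points, $\varphi\circ f$ extends to
a map whose degree on each $D\in\Pic Y$ is $\varphi^*D\cdot f_*[C]$.
\end{lemma}

\begin{proof}
Near a point $x\in f^{-1}(J)$ choose analytic coordinates on $C$ and $W$, and
put $g(z,t)=f(z)+tv$ for a general vector $v$. Since $J$ has codimension at
least two, $(x,0)$ is isolated in $g^{-1}(J)$. Resolve $\varphi\circ g$ by
blowing up points over it. The fibre $t=0$ acquires a tree of rational curves
with multiplicities. Attach this tree at $x$, replacing each multiple component
by a cover of the corresponding degree.

Let $D$ be a general very ample divisor on $Y$. By the projection formula, the
degree of $D$ on the tree is the local intersection number at $x$ of $C$ with
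$\varphi^*D$. These local numbers add up to the difference between
$\varphi^*D\cdot f_*[C]$ and the degree of $D$ on $C$. As very ample classes
generate $\Pic Y$, the lemma follows.
\end{proof}

So it suffices to construct unwanted maps whose components, nodes and marked
points can be moved out of any given subset of codimension two. We will build
them from curves that move in a divisor.

Let $s\in\{2,3\}$, let $\Lambda$ be the span of the $P_i$, and put
$\lambda=s-1$ and $r=n-s$. Let $W$ be obtained from $X$ by blowing up the lines
$P_iP_j$ and then, if $s=3$, the strict transform of $\Lambda$. The divisor
over $\Lambda$ is $\Delta=\tilde\Lambda\times\PP^r$. For $s=2$ we have
$\tilde\Lambda=\Lambda$, and we set $h=H$. For $s=3$ the surface
$\tilde\Lambda$ is the plane blown up at the three points, and we set
$h=2H-\sum E_i$. In both cases $h$ defines a birational morphism
$\tilde\Lambda\to\PP^\lambda$, and $\Delta$ has normal bundle
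$\OO(-h)\boxtimes\OO(-1)$.

A general rational curve of bidegree $(u,v)$ in $\PP^\lambda\times\PP^r$ lifts
to a curve $T\subset\Delta$ with
\[ H\cdot T=\lambda u,\qquad E_i\cdot T=u,\qquad \Delta\cdot T=-u-v . \]
For $s=3$ it misses the divisors over the three lines. Attach to $T$ the strict
transforms of some rational curves in $\PP^n$, called \emph{legs}. Suppose they
have total degree $d'$ and meet $\Lambda$ simply, at general points, $u+v$
times in all. Then the resulting curve has degree zero on all exceptional
divisors of $W\to X$, so its class is the pullback of
\begin{equation}\label{class}
 \beta=(d'+\lambda u;\,u,\dots,u).
\end{equation}
The stabilizer of $\Lambda$ in $\PGL_{n+1}$ acts on $\Lambda\times\PP^r$
through all of $\PGL(\Lambda)\times\PGL_{r+1}$. So the points where the legs
meet $\Delta$ can be moved into general position.

\begin{prop}\label{three}
Let $n\ge3$ and $s=3$. No model is enumerative for the class $(6;2,2,2)$ and
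$n+9$ linear spaces of codimension two.
\end{prop}

\begin{proof}
The conics meeting $\Lambda$ twice form a family of dimension $n+5$. Meeting a
linear space of codimension two is a hyperplane condition on the Chow variety.
By this and Kleiman's theorem, a general member of the family meets $n+5$ of
the $V_j$. Take it as the only leg, and let $(z,y)$ be one of its two points on
$\Delta$. The other four $V_j$ meet $\Lambda$ in points $z_j$, and their strict
transforms contain $\{z_j\}\times\PP^r$. There is a curve $T$ of bidegree
$(2,0)$ through $(z,y)$ and the four points $(z_j,y)$. Each of these five
points is general in $\Delta$. By \eqref{class} and lemma \ref{lift}, every
model has a stable map of the required class through the $V_j$ whose image
contains the strict transform of a conic.
\end{proof}

In higher dimensions we need many legs, and the following interpolation lemma
to join them. Subvarieties are allowed to be locally closed.

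\begin{lemma}\label{interpolation}
\begin{enumerate}
\item[(i)] Let $v\ge r\ge3$, and let $Z_j\subset\PP^r$ be subvarieties of
 positive codimension with $\sum(\codim Z_j-1)\le(r+1)v+r-3$. Then general
 translates of the $Z_j$ are met, at distinct points, by a smooth rational
 curve of degree $v$.
\item[(ii)] Let $t_j\in\PP^1$ be distinct points and $Z_j\subset\Lambda$
 subvarieties with $\sum\codim Z_j\le(\lambda+1)u+\lambda$. Let $u$ be even if
 $\lambda=2$. Then some map $\PP^1\to\PP^\lambda$ of degree $u$, lifted to
 $\tilde\Lambda$, sends the $t_j$ into given general translates of the $Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a bundle on $\PP^1$ balanced if the degrees of its summands differ by at
most one. Such a bundle has no $H^1$ if $\chi\ge0$. Its subsheaf of sections
whose value at a given point lies in a general subspace is again balanced.

For (i), a general rational curve of degree $v\ge r$ has balanced normal bundle
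(\cite{S}, \cite{R}), with $\chi=(r+1)v+r-3$. Translate each $Z_j$ so that it
passes through a point of the curve and is smooth there with general tangent
space. The normal fields tangent to all $Z_j$ then form a balanced bundle with
$\chi\ge0$. So the curve deforms along with arbitrary small translations of the
$Z_j$.

For (ii), apply the same argument to the pullback of $T_{\PP^\lambda}$ under a
general map. It has $\chi=(\lambda+1)u+\lambda$. It is balanced, as one sees
for $\lambda=2$ by specializing to a cover of a conic.
\end{proof}

\begin{prop}\label{high}
For $n\ge6$ and $s=2$ there is a counting problem for which no model is
enumerative. If $n\ne7$, it can be chosen with point conditions only. For $n=7$
and $s=3$ there is also such a problem with point conditions only.
\end{prop}

\begin{proof}
We use $m_1$ legs of a first kind, which meet $\Lambda$ once, and $m_2$ legs of
a second kind. The latter are rational normal curves through $n+1$ of the given
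points which meet $\Lambda$ twice. Different legs satisfy different conditions
$V_j$. Each leg is attached to $T$ at one point, its \emph{end}. The data are
as follows; the meaning of $b$ is explained below.
\[
\begin{array}{|c|c|l|c|c|c|c|c|}\hline
n&s&\text{legs of the first kind}&b&m_1&m_2&u&v\\\hline
6&2&\text{degree 8, 11 points}&0&23&1&11&14\\
7&2&\text{degree 7, 9 points, one }\PP^5&0&20&2&10&14\\
7&3&\text{degree 9, 12 points}&0&15&2&10&9\\
\ge8&2&\text{degree }n,\ n+2\text{ points}&1&3n+9&2n-15&2n&5n-21\\\hline
\end{array}
\]
In each row $u+v=m_1+2m_2$ and $v\ge r$, and
\begin{align}
 (r-1-b)\,m_1+(r-2\lambda)\,m_2&\le(r+1)v+r-3,\label{ineq1}\\
 \lambda\,m_1+(\lambda-1)\,m_2&\le(\lambda+1)u+\lambda.\label{ineq2}
\end{align}
The degrees $d$ in \eqref{class} are $201$, $164$, $169$ and $5n^2-4n$. Both
sides of \eqref{dim} equal $1300$, $1196$, $1176$ and $5n^3-3n^2+n-3$
respectively. So we have a counting problem in each row.

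We first describe the locus in $\Lambda\times\PP^r$ of the possible ends of a
leg whose conditions are fixed and general. In the first three rows, legs of
the first kind exist by lemma \ref{interpolation} (i) in $\PP^n$, with
$\Lambda$ as one of the subvarieties. We need nothing more about them.

For the remaining legs take $n+1$ of their points as coordinate points, and
multiply vectors componentwise. The rational normal curve through the
coordinate points and two further points $x,y$ is
$t\mapsto(x^{-1}+t\,y^{-1})^{-1}$. For $x\in\Lambda$ its end is
\[ (x,\ x^2/y\bmod\Lambda). \]
We may normalize $y=(1,\dots,1)$ at the point where we differentiate.
\begin{itemize}
\item For the first kind in the last row, $y$ is fixed and $x$ moves in
 $\Lambda=\langle x,w\rangle$. The vectors $x,w,x^2,xw$ are independent, so the
 ends project onto a curve in $\PP^r$. Thus in every row the ends of the first
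 kind have a projection of dimension at least $b$.
\item For the second kind, both $x$ and $y$ move in $\Lambda$. Replacing $x$ by
 $x+ty$ does not change the second coordinate. So the projection of the locus
 of ends to $\PP^r$ has fibres of dimension at least one. Its image has
 dimension $2\lambda-1$. Indeed, write $\Lambda=\langle y,x\rangle$ or
 $\langle y,x,w\rangle$. Differentiating $x^2/y$ gives multiples of $x^3$, and
 for $\lambda=2$ also of $xw$ and $x^2w$. These vectors are independent modulo
 $\Lambda$ and $x^2$, since $\Lambda$ is general and $n+1\ge7$.
\end{itemize}

Move the conditions of each leg by its own general element of the stabilizer of
$\Lambda$. The loci of ends then become independent general translates under
$\PGL(\Lambda)\times\PGL_{r+1}$. By \eqref{ineq1} and lemma
\ref{interpolation} (i), there is a map $\PP^1\to\PP^r$ of degree $v$ which
meets their projections at points $t_j$. The fibres of the loci over these
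points are still general translates in $\Lambda$. By \eqref{ineq2} and lemma
\ref{interpolation} (ii), a map of degree $u$ sends the $t_j$ into them. The
two maps together give a curve $T$ to which all legs can be attached.

All such configurations, with varying $V_j$, form an irreducible family, and we
have shown that it dominates the space of conditions. So general $V_j$ are met
by a general configuration. Its nodes are general points of $\Delta$, its
marked points are general points of $W$, and its class is \eqref{class}. Lemma
\ref{lift} now yields a stable map with reducible image on every model.
\end{proof}

\section{Nine points in $\PP^4$ and ten points in $\PP^5$}\label{cremona}

In the two remaining cases there are too many curves which behave like the line
in the example of section \ref{models}.

Call the configuration $(P_i)$ \emph{generic} if its class modulo $\PGL_{n+1}$
is generic over $\QQ$. Any two generic configurations are, up to projective
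equivalence, conjugate under an automorphism of $\CC$. The standard Cremona
transformation centred at $n+1$ of the points induces a
\emph{pseudo-isomorphism}, i.e.\ an isomorphism in codimension one, from $X$ to
the blow-up at another generic configuration. The only divisor classes fixed by
all these transformations and by permutations of the points are the rational
multiples of $K_X$ \cite{DO}.

\begin{definition}
A curve in $X$ is a \emph{Cremona line} if it is the image of the strict
transform $\ell'$ of a line $P_i'P_j'$ under a composition $\psi:X'\rat X$ of
such maps which is an isomorphism near the general point of $\ell'$.
\end{definition}

\begin{lemma}\label{dense}
For $(n,s)=(4,9)$ and $(5,10)$, the Cremona lines are not all contained in a
closed subset of codimension two.
\end{lemma}

\begin{proof}
We proceed in three steps.

Step 1: For $(n,s)=(3,8)$ the Cremona lines are dense. By \cite{LO}, $-K_X$ is
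nef and has degree zero on only countably many curves, of which infinitely many
are Cremona lines. On a surface, a nef class has degree zero on finitely many
or on uncountably many curves (see again \cite{LO}). So no surface contains
infinitely many of these lines.

Step 2: Project a generic configuration in $\PP^{n+1}$ from one of its points
$P_0$. We show that every Cremona line downstairs which lies in no $E_i$ is the
projection of a Cremona line upstairs. Adding $P_0$ to the centres of all the
Cremona transformations lifts $\psi$ to a pseudo-isomorphism $\tilde\psi$. Away
from the blown up points of $\PP^n$, the varieties upstairs are
$\PP^1$-bundles. Near the general point of $\ell'$, the map $\tilde\psi$ is thus
given by $\psi$ and a rational map to $\PGL_2$. The latter is regular in
codimension one, since $\tilde\psi$ contracts no divisor. Hence it is regular,
as $\PGL_2$ is affine. So $\tilde\psi$ is an isomorphism near the general point
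of the line above $\ell'$, as required.

Step 3: For $(n,s)=(4,9)$ the Cremona lines are dense. By step 2 this also
settles the case $(5,10)$. Suppose they are not dense. By steps 1 and 2 their
closure has dimension three. Let $Z$ be the reduced union of its
three-dimensional components. The class of $Z$ is the same for all generic
configurations, and the Cremona transformations carry these divisors into each
other. So $Z\sim t\,(5H-3\sum E_i)$ for an integer $t\ge1$. Such a divisor has
multiplicity at least $t$ along the lines $P_iP_j$. Hence $Z$ has multiplicity
at least $t$ along all Cremona lines. As these are dense in $Z$, we get $t=1$.

Thus there is a quintic with multiplicity at least three at nine generic
points. The nine multiplicities are equal by symmetry. They are exactly three,
since the rational normal quartics through six of the points cover $\PP^4$. Fix
$P_1,\dots,P_8$. The quintics with triple points there form a vector space $U$
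of dimension six \cite{CCF}. For $x$ in a small open set we obtain $f_x\in U$,
depending holomorphically on $x$, with
\[ f_x(y)=c_x(y-x)+O(|y-x|^4) \]
for a non-zero cubic form $c_x$. Differentiating with respect to $x$ gives
elements of $U$ whose leading terms at $x$ are the partial derivatives of $c_x$
of all orders. If $c_x$ depends on $\rho$ essential variables, then
$6\ge1+\rho+\rho+1$. So $\rho\le2$, and $c_x$ defines three planes through a
line in $\PP^3$. These surfaces form a family of dimension seven. But the
quintic contains the eight lines $xP_i$, so $c_x$ vanishes at eight general
points of $\PP^3$. This is a contradiction.
\end{proof}

\begin{prop}\label{many}
Let $(n,s)=(4,9)$ or $(5,10)$, and let the $P_i$ be generic. For every model
$Y$ there is a counting problem with $n+2$ point conditions for which $Y$ is
not enumerative.
\end{prop}

\begin{proof}
By lemma \ref{dense}, some Cremona line is not contained in the indeterminacy
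locus of $\varphi:X\rat Y$. With $\psi:X'\rat X$ as in the definition,
$\varphi\circ\psi$ is defined at the general point of $\ell'$, which we may
take to be $P_1'P_2'$. The example of section \ref{models} gives infinitely
many stable maps to $X'$ of class $\beta'=(7;u,u,0,\dots,0)$ through $n+2$
general points. By lemma \ref{lift} they yield infinitely many stable maps to
$Y$, of class $\beta_Y$ where $\beta=\psi_*\beta'$.

It remains to see that $\beta$ belongs to a counting problem. Condition
\eqref{dim} holds because $\psi$ preserves the canonical class. The class
$\beta'$ is the sum of $u$ general lines through $P_1'$, $u$ general lines
through $P_2'$, and $7-2u$ general lines. These are free, so they lie in the
open set where $\psi$ is an isomorphism, and their images pass through general
points of $X$. Hence $\beta$ has $d>0$ and all $a_i\ge0$.
\end{proof}

\begin{remark}
In section \ref{survive} a single problem defeats all models, whereas in
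proposition \ref{many} the problem depends on the model. We do not know
whether, for $n=4,5$ and any $s$, each individual problem with point conditions
has an enumerative model of its own.
\end{remark}

\begin{thebibliography}{CCF}

\bibitem[B]{B} K. Behrend, \emph{Gromov-Witten invariants in algebraic
geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem[BG]{BG} E. Brugall\'e, P. Georgieva, \emph{Pencils of quadrics and
Gromov-Witten-Welschinger invariants of $\CC P^3$}, arXiv:1508.02560.

\bibitem[CCF]{CCF} C. Casagrande, G. Codogni, A. Fanelli, \emph{The blow-up of
$\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo
surface}, arXiv:1707.09152.

\bibitem[DM]{DM} O. Dumitrescu, R. Miranda, \emph{On $(i)$-curves in blowups of
$\PP^r$}, arXiv:2104.14141.

\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \emph{Point sets in projective
spaces and theta functions}, Ast\'erisque 165 (1988).

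\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Stability and restrictions of
Picard bundles, with an application to the normal bundles of elliptic curves},
in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179
(1992).

\bibitem[EP]{EP} D. Eisenbud, S. Popescu, \emph{The projective geometry of the
Gale transform}, J. Algebra 230 (2000).

\bibitem[Fa]{Fa} H. Fan, \emph{Chern classes and Gromov-Witten theory of
projective bundles}, arXiv:1705.07421.

\bibitem[Fi]{Fi} T. Fisher, \emph{A formula for the Jacobian of a genus one
curve of arbitrary degree}, arXiv:1510.04327.

\bibitem[G1]{G1} A. Gathmann, \emph{Counting rational curves with multiple
points and Gromov-Witten invariants of blow-ups}, alg-geom/9609010.

\bibitem[G2]{G2} A. Gathmann, \emph{Gromov-Witten invariants of blow-ups},
math/9804043.

\bibitem[GP]{GP} L. G\"ottsche, R. Pandharipande, \emph{The quantum cohomology
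of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom. 48
(1998), 61--90.

\bibitem[GrP]{GrP} M. Gross, S. Popescu, \emph{Equations of $(1,d)$-polarized
abelian surfaces}, alg-geom/9609001.

\bibitem[K1]{K1} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer (1996).

\bibitem[K2]{K2} J. Koll\'ar, \emph{Examples of vanishing
Gromov-Witten-Welschinger invariants}, J. Math. Sci. Univ. Tokyo 22 (2015),
261--278.

\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate},
Compositio Math. 28 (1974).

\bibitem[LO]{LO} J. Lesieutre, J. C. Ottem, \emph{Curves disjoint from a nef
divisor}, arXiv:1410.4467.

\bibitem[LT]{LT} B. Lehmann, S. Tanimoto, \emph{Rational curves on prime Fano
threefolds of index 1}, arXiv:1808.05590.

\bibitem[R]{R} Z. Ran, \emph{Normal bundles of rational curves in projective
spaces}, Asian J. Math. 11 (2007).

\bibitem[S]{S} G. Sacchiero, \emph{Fibrati normali di curve razionali dello
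spazio proiettivo}, Ann. Univ. Ferrara Sez. VII 26 (1980).

\end{thebibliography}

\end{document}
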